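\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cM}{\mathcal{M}}

\title{On the modified nonlinear Schr\"odinger equation in the semiclassical limit: subsonic and supersonic behavior for all time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
DiFranco, Miller, and Muite argued that in the semiclassical limit the modified nonlinear Schr\"odinger (MNLS) equation imitates the focusing nonlinear Schr\"odinger (NLS) equation for subsonic data, and the defocusing one for supersonic data. We prove a quantitative form of this correspondence that holds for all time. Every smooth, uniformly subsonic wavepacket, analytic or not, lies within $\epsilon^n$ of MNLS data whose evolution follows an exact focusing NLS solution. The weak error is $O(\epsilon\log\epsilon^{-1})$ and grows at most logarithmically in space and time. For a class of supersonic wavepackets the error is $O(\epsilon^2)$ uniformly. Both results come from an exact identity for the discrepancy between MNLS and NLS solutions with the same scattering data. We also show that equality of scattering data is not enough by itself: for certain soliton ensembles the discrepancy is of order one.
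\end{abstract}

\section{Introduction}
We study the relation, for small $\epsilon>0$ and fixed $\alpha>0$, between the MNLS equation
\begin{equation}
i\epsilon\phi_t+\tfrac12\epsilon^2\phi_{xx}+|\phi|^2\phi+i\alpha\epsilon(|\phi|^2\phi)_x=0
\label{MNLS}
\end{equation}
and the focusing ($\kappa=1$) or defocusing ($\kappa=-1$) NLS equation
\begin{equation}
i\epsilon\psi_t+\tfrac12\epsilon^2\psi_{xx}+\kappa|\psi|^2\psi=0.
\label{NLS}
\end{equation}
An asterisk denotes entrywise complex conjugation, $\dagger$ the adjoint, $\mathcal S$ the Schwartz class, and $\langle\lambda\rangle:=1+|\lambda|$.

\subsection{Formal considerations.}
Put $\rho:=|\phi|^2$, $u:=\epsilon\Im\{\phi_x/\phi\}$, and $Q:=\alpha^2\rho+\alpha u-1$. The dispersionless limit of \eqref{MNLS} is elliptic (\emph{subsonic}) where $Q<0$ and hyperbolic (\emph{supersonic}) where $Q>0$. DiFranco and Miller \cite{DM08} found that, with $\kappa=-\mathrm{sgn}\,Q$, the fields
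\[
\hat\rho:=-\kappa\rho Q=\kappa\left(|\phi|^2-\alpha^2|\phi|^4-\alpha\epsilon\Im\{\phi^*\phi_x\}\right),\qquad \hat u:=u+2\alpha\rho
\]
transform it into the dispersionless limit of \eqref{NLS}. This pairs the wavepackets
\begin{equation}
\phi_0=Ae^{iS/\epsilon}\quad\text{and}\quad
\psi_0=\sqrt{-\kappa Q_0}\,Ae^{i\hat S/\epsilon},\qquad \hat S:=S+2\alpha\int_{-\infty}^x\rho_0\,dy,
\label{packets}
\end{equation}
where $\rho_0:=|A|^2$, $u_0:=S'$, and $Q_0:=\alpha^2\rho_0+\alpha u_0-1$.

DiFranco, Miller, and Muite \cite{DMM} argued that the pairing survives wave breaking, because the WKB approximations of the two sets of scattering data agree and one $g$-function then serves for both inverse problems. Their treatment of the scattering data is formal, and the existence of the $g$-function is presupposed. In the subsonic case they also need analytic data. That case is the more delicate one, since the limiting Cauchy problem is ill-posed.

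We compare the two flows directly, without computing either limit. With $\kappa$ fixed, the comparison is measured by the \emph{discrepancy}
\[
D[\phi,\psi](x,t):=\int_{-\infty}^x(x-y)\left(|\psi(y,t)|^2-\hat\rho(y,t)\right)dy .
\]

\subsection{Inverse spectral theory.}
\label{sec:IST}
Let $\lambda$ be the spectral parameter, and set
\[
\zeta:=1+2\alpha\lambda,\qquad \lambda_0:=-\frac1{2\alpha},\qquad \Theta(\lambda):=e^{-2i(\lambda x+\lambda^2t)/\epsilon}.
\]
(In the notation of \cite{DMM}, $\zeta=4z$.) Given $R,\tilde R\in\mathcal S$, distinct points $\lambda_1,\dots,\lambda_N\in\C_+$, and nonzero constants $C_j,\tilde C_j$, we seek a $2\times2$ matrix $\M(\lambda)$ with the following properties.
\begin{itemize}
\item[]\textit{\textbf{Analyticity:}} $\M$ is analytic off $\R\cup\{\lambda_j,\lambda_j^*\}$ and has continuous boundary values $\M_\pm$ on $\R$.
\item[]\textit{\textbf{Jump condition:}} $\M_+=\M_-\mathbf V$, where
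$\mathbf V:=\begin{bmatrix}1&-R\Theta\\-\tilde R\Theta^{-1}&1+R\tilde R\end{bmatrix}$.
\item[]\textit{\textbf{Point singularities:}} The poles are simple, and
\[
\mathop{\mathrm{Res}}_{\lambda_j}\M=\lim_{\lambda\to\lambda_j}\M\begin{bmatrix}0&-C_j\Theta\\0&0\end{bmatrix},\qquad
\mathop{\mathrm{Res}}_{\lambda_j^*}\M=\lim_{\lambda\to\lambda_j^*}\M\begin{bmatrix}0&0\\\tilde C_j\Theta^{-1}&0\end{bmatrix}.
\]
\item[]\textit{\textbf{Normalization:}} $\M=\mathbb I+\M^{(1)}\lambda^{-1}+O(\lambda^{-2})$ as $\lambda\to\infty$.
\end{itemize}
We use two groups of known facts.

First \cite{BC,ZS}, wherever this problem is solvable, the functions $q:=2iM^{(1)}_{12}$ and $p:=2iM^{(1)}_{21}$ satisfy
\begin{equation}
\epsilon\M_x=\mathbf U\M+i\lambda\M\sigma_3,\quad \mathbf U:=\begin{bmatrix}-i\lambda&q\\-p&i\lambda\end{bmatrix},\qquad
i\epsilon q_t+\tfrac12\epsilon^2q_{xx}+pq^2=0.
\label{Lax}
\end{equation}
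If $\tilde R=\kappa R^*$ and $\tilde C_j=C_j^*$, with no poles when $\kappa=-1$, then $p=\kappa q^*$ and $q$ solves \eqref{NLS}.

Second (see \cite{Lee,JLPS} and the summary in \cite[\S2.1]{BP}), associate with $\phi\in\mathcal S$ the potentials
\begin{equation}
q=\phi e^{2i\beta},\qquad p^*=q+i\alpha\epsilon q_x+\alpha^2|q|^2q,\qquad \beta:=\frac\alpha\epsilon\int_{-\infty}^x|\phi|^2\,dy.
\label{Miura}
\end{equation}
The Wronskian $a(\lambda)$ of the Jost solutions of $\epsilon\Psi_x=\mathbf U\Psi$ is analytic in $\C_+$ and continuous in $(\lambda,\phi)$ up to the real axis. It tends to $1$ at infinity, and $|a|\ge1$ for $\zeta\le0$. Call $\phi$ \emph{regular} if the zeros of $a$ are nonreal and simple. Regular potentials are dense in $\mathcal S$. For such a potential the Jost solutions provide a solution $\M$ of the above problem at $t=0$, with
\begin{equation}
\tilde R=\zeta R^*,\qquad \tilde C_j=\zeta_j^*C_j^*,\qquad \zeta_j:=\zeta(\lambda_j).
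\label{sym}
\end{equation}
Moreover $1+R\tilde R=|a|^{-2}$ on $\R$, and
\begin{gather}
a(\lambda)=\prod_j\frac{\lambda-\lambda_j}{\lambda-\lambda_j^*}\,\exp\left(-\frac1{2\pi i}\int_\R\frac{\log(1+R\tilde R)(\xi)}{\xi-\lambda}\,d\xi\right),
\label{a}\\
\cM:=\int_\R|\phi|^2dx=\frac\epsilon\alpha\Big(2\sum_j\arg\zeta_j+\frac1{2\pi}\int_\R\log(1+R\tilde R)\frac{d\zeta}\zeta\Big).
\label{mass}
\end{gather}

Now let $\Sigma:=\{\lambda\in\R:\kappa\zeta\le0\}$. We call NLS scattering data $(r,\{\lambda_j,c_j\})$ \emph{admissible} if $r\in C_c^\infty(\R\setminus\Sigma)$ and if, when $\kappa=-1$, there are no poles and $|r|<1$. For $\nu\in\C$ let $\M_\nu$ be the solution of the problem with
\begin{equation}
R=\frac r{w},\quad \tilde R=\kappa r^*w,\quad C_j=\frac{c_j}{w(\lambda_j)},\quad \tilde C_j=c_j^*w(\lambda_j^*),\qquad w:=(\kappa\zeta)^\nu .
\label{family}
\end{equation}
Powers are principal, so $w$ is cut along $\Sigma$. For real $s$, the choice $\nu=is$ gives an NLS solution $\psi^s$. The choice $\nu=\frac12+is$ satisfies \eqref{sym}, and gives an MNLS solution $\phi^s$ (Lemma~\ref{lem:red}). Up to a constant phase, $\phi^s$ and $\psi^s$ have the same reflection coefficient, eigenvalues, and proportionality constants in the sense of \cite{DMM}. By \eqref{mass}, the mass $\cM$ of $\phi^s$ does not depend on $s$.

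\subsection{Results.}
\begin{theorem}
\label{thm:packet}
Let $A\in\mathcal S$ and let $S$ be real with $S''\in\mathcal S$. Suppose that either $\kappa=1$ and $\sup Q_0<0$, or $\kappa=-1$ and $\inf\alpha u_0>1$. Fix $n\ge1$. For all small $\epsilon$ there are global Schwartz-class solutions $\phi$ of \eqref{MNLS} and $\psi$ of \eqref{NLS} such that
\[
\|\phi(\cdot,0)-\phi_0\|_{L^2\cap L^\infty}\le\epsilon^n,\qquad
\|\psi(\cdot,0)-\psi_0\|_{L^\infty}+\|\psi(\cdot,0)-\psi_0\|_{L^2}^2\le C\epsilon,
\]
and such that the following hold.
\begin{enumerate}
\item[(i)] If $\kappa=1$, then for every unit square $B\subset\R^2$, with center $(x_0,t_0)$,
\[
\iint_B|D[\phi,\psi]|\,dx\,dt\le C\epsilon\log\frac{2+|x_0|+|t_0|}\epsilon .
\]
\item[(ii)] If $\kappa=-1$, then $0\le D[\phi,\psi]\le C\epsilon^2$ on all of $\R^2$.
\end{enumerate}
The constant $C$ depends only on $A$, $S$, $\alpha$, and $n$.
\end{theorem}

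Since $|\psi|^2-\hat\rho=D_{xx}$, the two densities have the same distributional limit points on the whole $(x,t)$-plane, however complicated the wave breaking may be. In the subsonic case this remains true on windows centered at times as late as $e^{o(1/\epsilon)}$. The source of Theorem~\ref{thm:packet} is the following identity, in which nothing is assumed to be small.

\begin{theorem}
\label{thm:id}
For admissible data put $D_s:=D[\phi^s,\psi^s]$ and $m_s(x,t):=\int_{-\infty}^x|\phi^s|^2dy$. Then $\mu_s:=\kappa\,\partial_sm_s$ is nonnegative, and for all $(x,t)$,
\begin{equation}
D_s=\frac{\alpha\epsilon}{2\pi}\int_\R\log\coth(\pi|s-s'|)\,\mu_{s'}\,ds' .
\label{identity}
\end{equation}
Consequently
\begin{equation}
D_s(x,t)\ge0\qquad\text{and}\qquad\int_\R D_s(x,t)\,ds\le\frac{\alpha\epsilon\cM}8 .
\label{sharp}
\end{equation}
The last inequality is an equality when $r=0$.
\end{theorem}

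Thus the discrepancy is $O(\epsilon)$ for typical $s$. In the focusing case it can be much larger for particular $s$.

\begin{theorem}
\label{thm:fail}
Let $\kappa=1$, $r=0$, and $c_j=i/a'(\lambda_j)$, and put $k_j:=\zeta_j^{1/2}$. Then
\begin{equation}
D_0(0,0)=\epsilon^2\sum_{j,l=1}^N\log\left|\frac{k_j+k_l}{k_j+k_l^*}\right|.
\label{exact}
\end{equation}
If $N=\lfloor1/\epsilon\rfloor$ and the $\lambda_j$ lie in a fixed compact subset of $\C_+$, then $\cM\le2\pi/\alpha$, but there is $c>0$ such that for small $\epsilon$ the solution $\phi^0$ satisfies
\[
\int_{-\infty}^0|y|\,(\rho Q)(y,0)\,dy\ge c .
\]
In particular $D[\phi^0,\psi](0,0)\ge c$ for every solution $\psi$ of the focusing NLS equation.
\end{theorem}

So scattering data of purely focusing type can produce a macroscopic supersonic state, which no focusing NLS solution can imitate. The principle that equal scattering data give equal semiclassical behavior needs the genericity built into Theorem~\ref{thm:id}.

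These results have limits. Theorem~\ref{thm:packet} changes the MNLS data by $\epsilon^n$, and we do not know whether that is necessary for data of the exact form \eqref{packets}. The comparison is weak, so it does not identify the breaking curves. The hypothesis for $\kappa=-1$ is stronger than $Q_0>0$. Transsonic data are not treated.

\subsection{Earlier work and outline of the paper.}
Rigorous semiclassical results for derivative NLS equations include \cite{DLT} for smooth data before breaking, \cite{CG} for analytic data and short times, and \cite{DM13} for the subsonic region of an explicit transsonic family. After breaking, the weak limit of the defocusing NLS equation was studied in \cite{JLM} by the Lax--Levermore method, and the focusing equation was analyzed for special analytic data in \cite{KMM,TVZ}. These two focusing analyses start from approximate scattering data. We know of no earlier all-time comparison of the two flows for general subsonic data.

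The transformation \eqref{Miura} belongs to a known family of links between the AKNS and derivative NLS hierarchies \cite{WS,Vek}. We use Hankel determinants as in \cite{Poppe}, and a version of Zhou's vanishing lemma \cite{Zhou}. Averaging over a monotone parameter is familiar from spectral theory \cite{SW}. The synchronized solitons of Theorem~\ref{thm:fail} are of the kind that produces extreme focusing for NLS \cite{BJM}. What is added here is the use of complex $\nu$ to obtain \eqref{identity}, and the consequences of that identity.

In \S\ref{sec:family} we prove Theorem~\ref{thm:id}. In \S\ref{sec:WKB} we construct admissible data from a wavepacket. The supersonic and subsonic cases are completed in \S\ref{sec:super} and \S\ref{sec:sub}.

\section{An Interpolating Family of Riemann-Hilbert Problems}
\label{sec:family}
In this section $\epsilon$ and the admissible data are fixed.

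\subsection{Solvability and the tau function.}
Define
\begin{align*}
F(y)&:=\frac1{2\pi}\int_\R R\Theta e^{i\lambda y}d\lambda-i\sum_jC_j\Theta(\lambda_j)e^{i\lambda_jy},\\
\tilde F(y)&:=\frac1{2\pi}\int_\R \tilde R\Theta^{-1}e^{-i\lambda y}d\lambda+i\sum_j\tilde C_j\Theta(\lambda_j^*)^{-1}e^{-i\lambda_j^*y}.
\end{align*}
Let $H$ and $\tilde H$ be the operators on $L^2(\R_+)$ with kernels $F(y+y')$ and $\tilde F(y+y')$. They are Hilbert--Schmidt, and $\tau_\nu(x,t):=\det(1+H\tilde H)$ is entire in $\nu$.

\begin{lemma}
\label{lem:tau}
For $|\Re\{\nu\}|\le\frac12$ and all $(x,t)$, we have $\tau_\nu\ne0$ and $\M_\nu$ exists uniquely. The potentials $p$ and $q$ are Schwartz functions of $x$, the Wronskian of their Jost solutions is \eqref{a}, and
\begin{equation}
T(\nu):=\epsilon^2\log\tau_\nu=\int_{-\infty}^x(x-y)\,pq\,dy .
\label{T}
\end{equation}
For fixed $(x,t)$, $T$ is analytic in $\nu$ and $|\Im\{T(\nu)\}|\le C\langle\nu\rangle^2$.
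\end{lemma}

\begin{proof}
Write the first column of $\M$ in $\C_+$ as $\mathbf e_1+\int_0^\infty\mathbf f(y)e^{i\lambda y}dy$, and the second column in $\C_-$ as $\mathbf e_2+\int_0^\infty\mathbf g(y)e^{-i\lambda y}dy$. By the Plemelj formula, the jump and residue conditions are equivalent to the Marchenko system
\[
\mathbf g-H\mathbf f=F\mathbf e_1,\qquad \mathbf f+\tilde H\mathbf g=-\tilde F\mathbf e_2 .
\]
It is uniquely solvable unless $\tau_\nu=0$. In that event there is a nonzero row vector $\mathbf m(\lambda)=O(\lambda^{-1})$ satisfying the jump and residue conditions.

The vector $\mathbf n:=\mathbf mw^{-\sigma_3/2}$ satisfies off $\Sigma$ the conditions for $\nu=0$, and $\mathbf n_+=\mathbf n_-e^{-i\pi\kappa\nu\sigma_3}$ on $\Sigma$. The function $\mathbf n(\lambda)\mathbf n(\lambda^*)^\dagger$ is analytic in $\C_+$, because the residues at $\lambda_j$ cancel. It is $O(|\lambda|^{-3/2})$ at infinity and $O(|\zeta|^{-1/2})$ at $\lambda_0$. Cauchy's theorem gives
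\[
\int_{\R\setminus\Sigma}\mathbf n_-\mathbf V|_{\nu=0}\,\mathbf n_-^\dagger\,d\lambda+\int_\Sigma\mathbf n_-e^{-i\pi\kappa\nu\sigma_3}\mathbf n_-^\dagger\,d\lambda=0 .
\]
The Hermitian part of $\mathbf V|_{\nu=0}$ is positive definite. That of $e^{-i\pi\kappa\nu\sigma_3}$ is nonnegative, since $\cos(\pi\Re\{\nu\})\ge0$. Hence $\mathbf n_\pm=0$ on $\R\setminus\Sigma$, so $\mathbf n\equiv0$. This contradiction shows that $\tau_\nu\ne0$.

As $x\to-\infty$, $F$ and $\tilde F$ decay rapidly on $\R_+$ with all derivatives, locally uniformly in $(t,\nu)$. So do $p$, $q$, and $\tau_\nu-1$, and $\M\to\mathbb I$. With $a$ given by \eqref{a} in both half-planes, $\M a^{-\sigma_3}$ solves a problem of the same kind with the triangularities reversed. The same argument then gives rapid decay of $p$ and $q$, and $\M\to a^{\sigma_3}$, as $x\to+\infty$. This identifies the Wronskian.

Since $\epsilon F_x=-2F'$ and $\epsilon\tilde F_x=-2\tilde F'$, the operator $\epsilon(H\tilde H)_x$ has kernel $2F(y)\tilde F(y')$. Therefore
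\[
\epsilon\,\partial_x\log\tau_\nu=2\int_0^\infty\tilde Fg_1\,dy=-2f_1(0)=2iM^{(1)}_{11}.
\]
By \eqref{Lax}, $2i\epsilon\,\partial_xM^{(1)}_{11}=pq$. This proves \eqref{T}, with the logarithm continued from $x=-\infty$. That branch is analytic in $\nu$.

For $|\Re\{\nu\}|\le1$, the contributions of $r$ to $H$ and $\tilde H$ have Hilbert--Schmidt norm $O(\langle\nu\rangle)$. Those of the poles have rank at most $N$ and norm $O(e^{\pi|\nu|})$. Estimating singular values gives $\log|\tau_\nu|\le C\langle\nu\rangle^2$. For $\nu=is$ we have $\tilde H=\kappa H^\dagger$, with $\|H\|\le\max|r|<1$ when $\kappa=-1$. Hence $\tau_{is}>0$ and $\log\tau_{is}\ge-C\langle s\rangle^2$.

We now use Backlund's argument \cite[\S9.4]{Titchmarsh}. By Jensen's formula, the entire function $\xi\mapsto\tau_{\xi+is}+(\tau_{\xi^*+is})^*$ has $O(\langle s\rangle^2)$ zeros in $|\xi|\le\frac12$. For real $\xi$ it equals $2\Re\{\tau_{\xi+is}\}$, and between consecutive real zeros $\arg\tau_{\xi+is}$ changes by at most $\pi$. Since $\Im\{T(is)\}=0$, the bound on $\Im\{T\}$ follows.
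\end{proof}

\subsection{The MNLS reduction.}
Write $f^\sharp(\lambda):=f(\lambda^*)^*$, and set
\[
\mathbf L:=\begin{bmatrix}1&0\\-i\alpha q^*&1\end{bmatrix},\qquad \check\M:=\mathbf L\M .
\]
The matrices $\check\M$ and $\M$ have the same first row.

\begin{lemma}
\label{lem:red}
Suppose the data satisfy \eqref{sym}. Then $p$ is given by \eqref{Miura}, and $\phi:=qe^{-2i\beta}$ solves \eqref{MNLS}. Moreover
\begin{gather}
pq=-\rho Q-\tfrac i2\alpha\epsilon\rho_x,\qquad M_{11}(\lambda_0)=e^{i\beta},\qquad \check M_{22}=M_{11}^\sharp,\qquad \check M_{21}=-\zeta M_{12}^\sharp,
\label{red}\\
\epsilon\check\M_x=\begin{bmatrix}-i(\lambda-\alpha\rho)&q\\-\zeta q^*&i(\lambda-\alpha\rho)\end{bmatrix}\check\M+i\lambda\check\M\sigma_3 .
\label{KN}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mathbf J:=\left[\begin{smallmatrix}0&1\\-\zeta&0\end{smallmatrix}\right]$. By \eqref{sym}, $\mathbf V\mathbf J\mathbf V^*=\mathbf J$ on $\R$, and the poles of $\mathbf P:=\M\mathbf J(\M^\sharp)^{-1}$ cancel. So $\mathbf P$ is entire. Its expansion at infinity, together with $\det\mathbf P=\zeta$, gives
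\[
\mathbf P=\begin{bmatrix}i\alpha q&1\\-\zeta-\alpha^2|q|^2&i\alpha q^*\end{bmatrix}=\mathbf L^{-1}\mathbf J\mathbf L^* .
\]
Hence $\check\M\mathbf J=\mathbf J\check\M^\sharp$, which is the last two identities in \eqref{red}.

By \eqref{Lax}, $\epsilon\mathbf P_x=\mathbf U\mathbf P-\mathbf P\mathbf U^\sharp$. The $(1,1)$ entry of this equation is the formula for $p$ in \eqref{Miura}. Substitution then gives \eqref{KN} and the formula for $pq$. At $\lambda_0$ we have $\check M_{21}=0$, so $\epsilon\,\partial_xM_{11}=i\alpha\rho M_{11}$ and $M_{11}=e^{i\beta}$.

Finally, the equation for $q$ in \eqref{Lax} implies $\epsilon\beta_t=-\alpha(\rho u+\frac32\alpha\rho^2)$. Inserting $q=\phi e^{2i\beta}$ in that equation gives \eqref{MNLS}.
\end{proof}

\subsection{Monotonicity.}
\begin{lemma}
\label{lem:mono}
With $\M=\M_{1/2+is}$, we have $\displaystyle\mu_s=2\epsilon\int_\Sigma|M_{12}|^2\,d\lambda$.
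\end{lemma}

\begin{proof}
Off $\Sigma$, the jump and residue conditions for $\Phi:=\M_\nu w^{-\sigma_3/2}$ do not depend on $\nu$. With $\mathbf G:=\M\sigma_3\M^{-1}$, the matrix
\[
\mathbf X:=\partial_\nu\Phi\,\Phi^{-1}+\tfrac12\log(\kappa\zeta)\sigma_3
=\partial_\nu\M\,\M^{-1}-\tfrac12\log(\kappa\zeta)(\mathbf G-\sigma_3)
\]
is therefore analytic off $\Sigma$. It vanishes at infinity and is at worst logarithmic at $\lambda_0$. Since $\M$ is analytic near $\Sigma$, the jump of $\mathbf X$ there is $-i\pi\kappa(\mathbf G-\sigma_3)$. Thus
\[
\mathbf X(\lambda)=-\frac\kappa2\int_\Sigma\frac{\mathbf G(\xi)-\sigma_3}{\xi-\lambda}\,d\xi .
\]
Multiply by $\mathbf e_1^{\mathsf T}$ on the left and by $\mathbf v:=(1,i\alpha q^*)^{\mathsf T}$ on the right. By \eqref{red},
\[
\mathbf e_1^{\mathsf T}(\mathbf G-\sigma_3)\mathbf v=2M_{12}\check M_{21}=-2\zeta M_{12}M_{12}^\sharp .
\]
This vanishes at $\lambda_0$, so we may let $\lambda\to\lambda_0$. There $\M^{-1}\mathbf v=\mathbf e_1/M_{11}$. Using $\zeta=2\alpha(\lambda-\lambda_0)$, we obtain
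\[
\partial_\nu\log M_{11}(\lambda_0)=2\alpha\kappa\int_\Sigma|M_{12}|^2\,d\lambda .
\]
As $\partial_s=i\partial_\nu$ and $M_{11}(\lambda_0)=e^{i\alpha m_s/\epsilon}$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:id}.}
Fix $(x,t)$. By \eqref{T} and \eqref{red},
\[
\Im\{T(is)\}=0,\qquad \Im\{T(\tfrac12+is)\}=-\tfrac12\alpha\epsilon m_s,\qquad D_s=\kappa\left(T(is)-\Re\{T(\tfrac12+is)\}\right).
\]
Since $0\le m_s\le\cM$, the harmonic function $\Im\{T\}$ is bounded on the boundary of the strip $0\le\Re\{\nu\}\le\frac12$. It has polynomial growth inside, so by the Phragm\'en--Lindel\"of principle it is the Poisson integral of its boundary values. The map $\nu\mapsto e^{2\pi i\nu}$ takes the strip to the upper half-plane, and the Schwarz formula there reads
\begin{equation}
T(\nu)-T(0)=\frac{\alpha\epsilon}{2\pi}\int_0^\infty m_{s'}\left(\frac1{v+e^{2\pi i\nu}}-\frac1{v+1}\right)dv,\qquad v=e^{-2\pi s'} .
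\label{Schwarz}
\end{equation}
Evaluating on the two boundary lines and subtracting gives
\[
D_s=\kappa\alpha\epsilon\int_0^\infty\frac{m_{s+\xi}-m_{s-\xi}}{\sinh(2\pi\xi)}\,d\xi .
\]
An integration by parts yields \eqref{identity}.

By Lemma~\ref{lem:mono}, $\mu_s\ge0$, and so $\int\mu_s\,ds\le\cM$. Since
\begin{equation}
\int_\R\log\coth(\pi|s|)\,ds=\frac\pi4,
\label{kernel}
\end{equation}
we obtain \eqref{sharp}.

Suppose that $r=0$. As $s\to-\infty$, all $C_j$ and $\tilde C_j$ tend to zero, so $m_s\to0$. As $s\to+\infty$ they tend to infinity. The residue constants of $\M a^{-\sigma_3}$, which are inversely proportional to them, then tend to zero, so $m_s\to\cM$. Hence $\int\mu_s\,ds=\cM$, and equality holds in \eqref{sharp}. \qed

\medskip
For later use we note that \eqref{Schwarz} also gives, for all $(x,t)$,
\begin{equation}
\left|D[\phi^s,\psi^s]-D[\phi^s,\psi^0]\right|=|T(is)-T(0)|\le\alpha\epsilon\cM|s| .
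\label{shift}
\end{equation}

\section{Semiclassical Analysis of the Initial Data}
\label{sec:WKB}
We now assume the hypotheses of Theorem~\ref{thm:packet} and set $t=0$. In both cases $-\kappa Q_0$ and $\kappa(1-\alpha u_0)$ have positive lower bounds.

All estimates below are uniform in $x$, and uniform for $A$ in a small neighborhood in $\mathcal S$. After changing $A$ by $O(\epsilon^\infty)$ in every seminorm, we may therefore assume that $\phi_0$ is regular. Let $q_0=Ae^{i\hat S/\epsilon}$, $R_0$, $C_{0j}$, and $\M^{\rm in}$ be the objects attached to $\phi_0$ in \S\ref{sec:IST}.

\subsection{WKB estimates.}
Introduce
\[
k:=(\kappa\zeta)^{1/2},\quad b:=\sqrt{-\kappa Q_0},\quad \eta:=\lambda+\tfrac12u_0,\quad \omega^2:=\eta^2+\zeta\rho_0,\quad d(k):=(k+b)^2+\kappa\alpha^2\rho_0 .
\]
Direct computation gives
\begin{equation}
d(k)=k^2+2bk+\kappa(1-\alpha u_0),\qquad 4\alpha^2\omega^2=d(k)d(-k).
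\label{d}
\end{equation}
The coefficients of $d$ are positive, so $|d(k)|\ge c\langle k\rangle^2$ for $\Re\{k\}\ge0$. On $\Sigma$ we have $\kappa\eta<0$ and $\omega^2>0$, uniformly. Choose $z_1>0$ small and $z_2$ large, and let
\begin{align*}
\Lambda_\R&:=\{\lambda\in\R:\kappa\zeta\le z_1\text{ or }\kappa\zeta\ge z_2\},\\
\Lambda&:=\Lambda_\R\cup\{\lambda\in\overline{\C_+}:|\zeta|\ge z_2\text{ or }\mathrm{dist}(\lambda,\Sigma)\le\epsilon\}.
\end{align*}
On $\Lambda$ take the branch of $\omega$ that reduces to $\eta$ at $x=\pm\infty$. It is real on $\Lambda_\R$, with the sign of $\eta$. We have $\partial_\lambda\omega=1+O(\rho_0)$, and $\omega=\eta+\alpha\rho_0+O(\lambda^{-1})$ for large $\lambda$. Hence on $\Lambda$,
\begin{equation}
|\omega|\ge c\langle\lambda\rangle,\qquad|\eta+\omega|\ge c\langle\lambda\rangle,\qquad \Im\{\omega\}\ge-C\epsilon\langle x\rangle^{-2}.
\label{omega}
\end{equation}

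Define also
\[
\mathbf N:=k^{\sigma_3/2}\check\M^{\rm in}k^{-\sigma_3/2},\qquad
\mathbf K:=\begin{bmatrix}-i\eta&kq_0\\-\kappa kq_0^*&i\eta\end{bmatrix}.
\]

\begin{lemma}
\label{lem:WKB}
For small $\epsilon$ the following hold.
\begin{enumerate}
\item[(a)] The Wronskian $a$ has no zeros in $\Lambda$, and $\M^{\rm in}\sigma_3(\M^{\rm in})^{-1}$ is uniformly bounded on $\Lambda\cup\Lambda^*$.
\item[(b)] On $\Lambda_\R$, $\M^{\rm in}_\pm$ and $\mathbf N_\pm$ are uniformly bounded, and $R_0=O(\epsilon^\ell\langle\lambda\rangle^{-\ell})$ for every $\ell$.
\item[(c)] On $\Sigma$, $\mathbf N_+\sigma_3\mathbf N_+^{-1}=i\mathbf K_+/\omega+O(\epsilon\langle\lambda\rangle^{-3/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Removing the factor $e^{i\hat S\sigma_3/(2\epsilon)}$ from the spectral problem behind \eqref{KN} leaves
\[
\epsilon\mathbf y_x=\mathbf B\mathbf y,\qquad\mathbf B:=\begin{bmatrix}-i\eta&A\\-\zeta A^*&i\eta\end{bmatrix}.
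\]
The substitution $\mathbf y=\mathbf Y\mathbf z$, with $\mathbf Y=\left[\begin{smallmatrix}1&y^+\\\zeta y^-&1\end{smallmatrix}\right]$, diagonalizes this system if
\[
\epsilon y^+_x=A-2i\eta y^++\zeta A^*(y^+)^2,\qquad \epsilon y^-_x=-A^*+2i\eta y^--\zeta A(y^-)^2 .
\]
These equations have formal solutions $\sum\epsilon^jy_j^\pm$, with $y_0^+=-iA/(\eta+\omega)$ and $y_0^-=-iA^*/(\eta+\omega)$. Each step of the recursion divides by $\mp2i\omega$. By \eqref{omega}, $y_j^\pm$ is a Schwartz function of $x$ of size $\langle\lambda\rangle^{-j-1}$. The leading term $\mathbf Y_0$ of $\mathbf Y$ satisfies
\[
\det\mathbf Y_0=\frac{2\omega}{\eta+\omega},\qquad \mathbf Y_0\sigma_3\mathbf Y_0^{-1}=\frac{i\mathbf B}\omega .
\]

Truncating at $j=\ell\ge3$ gives $\epsilon\mathbf z_x=(\Delta+\mathcal R)\mathbf z$, where $\Delta$ is diagonal and
\[
\Delta=-i\omega\sigma_3+O(\epsilon\langle x\rangle^{-2}),\qquad \mathcal R=O(\epsilon^{\ell+1}\langle\lambda\rangle^{-\ell}\langle x\rangle^{-2}).
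\]
The entry $\mathcal R_{21}$ is divisible by $\zeta$. By \eqref{omega}, $\exp(\epsilon^{-1}\int_y^x(\Delta_{22}-\Delta_{11}))$ is uniformly bounded for $y\le x$. So the Volterra equations for the first Jost solution from $-\infty$, and for the second from $+\infty$, can be iterated. The two solutions are independent, which gives $a\ne0$, and
\begin{equation}
\check\M^{\rm in}=e^{i\hat S\sigma_3/(2\epsilon)}\,\mathbf Y(\mathbb I+\mathbf Z)\,\mathrm{diag}(h_1,h_2),\qquad\mathbf Z=O(\epsilon^\ell\langle\lambda\rangle^{-\ell}).
\label{WKB}
\end{equation}
Here $h_1$ and $h_2$ are nonzero scalars. The iteration preserves divisibility of the $(2,1)$ entry by $\zeta$, so $Z_{21}/\zeta$ is also $O(\epsilon^\ell)$ near $\lambda_0$. The scalars cancel in $\M^{\rm in}\sigma_3(\M^{\rm in})^{-1}$. This proves (a) on $\Lambda$, and the symmetry $\check\M\mathbf J=\mathbf J\check\M^\sharp$ extends it to $\Lambda^*$.

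For real $\lambda$, $\omega$ is real, so $|h_1|$ and $|h_2|$ are bounded above and below. The second Jost solution from $-\infty$ then also has the form of the second column of \eqref{WKB}. Its Wronskian with the second Jost solution from $+\infty$ has modulus $|aR_0|$ and is $O(\epsilon^\ell\langle\lambda\rangle^{-\ell})$. This proves (b).

Finally, conjugation by $k^{\sigma_3/2}$ turns the off-diagonal entries of $\mathbf Y$ into $ky^+$ and $\kappa ky^-$. These differ from their leading terms by $O(\epsilon\langle\lambda\rangle^{-3/2})$, and (c) follows.
\end{proof}

If $\kappa=-1$ there are no eigenvalues. Indeed, Lemma~\ref{lem:WKB}(a), which does not use regularity, applies uniformly to the amplitudes $\theta A$, $0\le\theta\le1$. For each $\theta$, the function $a$ has no zeros for $\zeta\ge0$ or for large $\lambda$, while $|a|\ge1$ for $\zeta\le0$. The number of its zeros in $\C_+$ is therefore independent of $\theta$, and it is zero at $\theta=0$.

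\subsection{Truncation of the scattering data.}
Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ for $z_1\le\kappa\zeta\le z_2$ and supported in $\frac12z_1\le\kappa\zeta\le2z_2$. Set
\begin{equation}
r:=\chi kR_0,\qquad c_j:=k(\lambda_j)C_{0j}.
\label{trunc}
\end{equation}
These data are admissible. (For $\kappa=-1$, note that $1-|kR_0|^2=|a|^{-2}>0$ when $\zeta<0$.) By \eqref{mass} and Lemma~\ref{lem:WKB}(b), $\cM=\|\phi_0\|_2^2+O(\epsilon^\infty)$.

\begin{proposition}
\label{prop:data}
For the data \eqref{trunc}, small $\epsilon$, and $|s|\le\epsilon^{2n+3}$, the solutions $\phi^s$ and $\psi^0$ satisfy the initial estimates of Theorem~\ref{thm:packet}.
\end{proposition}

\begin{proof}
We use the standard small-norm estimate: if a matrix $\mathbf E\to\mathbb I$ has a jump matrix within $\delta\ll1$ of $\mathbb I$ in $L^1\cap L^\infty$, then the coefficient of $\lambda^{-1}$ in $\mathbf E$ is $O(\delta)$. Our contours consist of boundedly many segments and circular arcs, so the constant does not depend on $\epsilon$.

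\emph{The MNLS data.} Let $\Omega:=\{|\zeta|<3z_2,\ \mathrm{dist}(\lambda,\Sigma)>\epsilon\}$. It contains the poles and the support of $\chi$. Let $\Pi$ equal $(\kappa\zeta)^{is\sigma_3/2}$ in $\Omega$ and $\mathbb I$ outside, and put $\mathbf E:=\M_{1/2+is}(\M^{\rm in}\Pi)^{-1}$.

This matrix has no poles, and no jump where $\chi=1$. On the rest of $\R$ its jump is $\mathbb I+O(\epsilon^\infty\langle\lambda\rangle^{-2})$, by Lemma~\ref{lem:WKB}(b). On $\partial\Omega$ its jump is
\[
\M^{\rm in}(\kappa\zeta)^{\pm is\sigma_3/2}(\M^{\rm in})^{-1}=\mathbb I+O(|s|\log\epsilon^{-1}),
\]
by Lemma~\ref{lem:WKB}(a). Hence the potential $q$ of $\M_{1/2+is}$ satisfies $\|q-q_0\|_\infty\le C\delta$, where $\delta:=\epsilon^{2n+3}\log\epsilon^{-1}$. It follows that
\begin{equation}
\|q-q_0\|_2^2\le\big|\|q\|_2^2-\|q_0\|_2^2\big|+2\|q_0\|_1\|q-q_0\|_\infty\le C\delta .
\label{L2}
\end{equation}
The gauge functions $\beta$ then differ uniformly by $O(\epsilon^{-1}\delta^{1/2})=o(\epsilon^n)$. This proves the estimate for $\phi^s$.

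\emph{The NLS data.} Off $\Sigma$, the matrix $\mathbf N$ satisfies the NLS jump and residue conditions for the data \eqref{trunc} with $\chi$ replaced by $1$. On $\Sigma$ we have $k_-=-k_+$, so
\[
\mathbf N_+=\sigma_3\mathbf N_-\sigma_3\left(\mathbb I+O(\epsilon^\infty\langle\lambda\rangle^{-2})\right).
\]
We remove this jump to leading order with
\[
\mathbf W(k):=d(k)^{-1/2}\begin{bmatrix}k+b&i\kappa\alpha q_0\\i\alpha q_0^*&k+b\end{bmatrix},
\]
where $d^{1/2}>0$ for $k>0$. By \eqref{d}, $\mathbf W$ is bounded, analytic, and unimodular for $\Re\{k\}\ge0$. Using $2\alpha\eta=\kappa(k^2-b^2)-\alpha^2\rho_0$, one finds
\[
i\begin{bmatrix}k+b&i\kappa\alpha q_0\\i\alpha q_0^*&k+b\end{bmatrix}\mathbf K\sigma_3
=-\frac{\kappa\,d(k)}{2\alpha}\begin{bmatrix}-k+b&i\kappa\alpha q_0\\i\alpha q_0^*&-k+b\end{bmatrix}.
\]
On $\Sigma$, $k$ is imaginary and $\omega=-\kappa|d(k)|/(2\alpha)$. So this identity says that
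\[
\mathbf W(k)\,\frac{i\mathbf K}{\omega}\,\sigma_3=\mathbf W(-k).
\]
Together with Lemma~\ref{lem:WKB}(c) and $(i\mathbf K/\omega)^2=\mathbb I$, it gives
\[
(\mathbf W\mathbf N)_-(\mathbf W\mathbf N)_+^{-1}=\mathbb I+O(\epsilon\langle\lambda\rangle^{-3/2})\quad\text{on }\Sigma .
\]

As $k\to\infty$, the diagonal entries of $\mathbf W$ and $\mathbf N$ are $1+O(k^{-2})$, while
\[
N_{12}=-\frac{i\kappa\alpha q_0}k+O(k^{-3}),\qquad W_{12}=i\kappa\alpha q_0\Big(\frac1k-\frac b{k^2}\Big)+O(k^{-3}).
\]
The terms of order $k^{-1}$ in $N_{21}$ and $W_{21}$ cancel likewise. Thus $\mathbf W\mathbf N=\mathbb I+O(\lambda^{-1})$ and $2i\lambda(\mathbf W\mathbf N)_{12}\to bq_0=\psi_0$.

The matrix $\mathbf E:=\M_0(\mathbf W\mathbf N)^{-1}$ has no poles, is bounded near $\lambda_0$, and has jump $\mathbb I+O(\epsilon\langle\lambda\rangle^{-3/2})$ on $\R$. Hence $\|\psi^0(\cdot,0)-\psi_0\|_\infty\le C\epsilon$.

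Lastly, $\int pq\,dx=2i\epsilon\lim_{\lambda\to\infty}\lambda(a-1)$. By \eqref{a}, this number is independent of $\nu$, and the truncation changes it by $O(\epsilon^\infty)$. Evaluating it for $\phi_0$ by \eqref{red} gives $\|\psi^0\|_2^2=\|\psi_0\|_2^2+O(\epsilon)$. The $L^2$ estimate follows as in \eqref{L2}.
\end{proof}

\section{Supersonic Initial Data}
\label{sec:super}
For $\kappa=-1$ the density $\mu_s$ is uniformly small, so there are no exceptional values of $s$.

\begin{proposition}
\label{prop:super}
If $\kappa=-1$ and $r$ is supported in $-Z_2\le\zeta\le-Z_1<0$, then for all $x$, $t$, and $s$,
\[
0\le D_s(x,t)\le\frac{\epsilon^2}8\Big(2+\log\frac{Z_2}{Z_1}\Big).
\]
\end{proposition}

\begin{proof}
Let $\M=\M_{1/2+is}$ and $g:=1-2\zeta M_{12}M_{12}^\sharp$. Then $g=g^\sharp$ is analytic off the support of $r$, and $g=1$ at $\zeta=0$ and $\zeta=\infty$.

For $\zeta<0$ put $\xi_1:=M_{+,11}$ and $\xi_2:=|\zeta|^{1/2}M_{-,12}$. By the jump condition, the first column of $\check\M_+$ and the second column of $\check\M_-$ have determinant $1$. By \eqref{red} this says that $|\xi_1|^2-|\xi_2|^2=1$. The jump condition also gives $M_{+,12}=M_{-,12}-R\Theta\xi_1$. Therefore
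\[
g_+=|\xi_1|^2+|\xi_2|^2-2|\zeta|^{1/2}R\Theta\,\xi_1\xi_2^* .
\]
Since $|\zeta|^{1/2}|R|=|r|<1$, we have $\Re\{g_\pm\}>0$. By the minimum principle, $\Re\{g\}>0$ everywhere.

Thus $f:=(1-g)/(1+g)$ is bounded by $1$ and vanishes at $\zeta=0$ and $\zeta=\infty$. On $\Sigma$ we have $0<g=1-2\zeta|M_{12}|^2\le1$. The Schwarz lemma in $|\zeta|<Z_1$ and in $|\zeta|>Z_2$ now gives
\[
\zeta|M_{12}|^2\le f\le\min\{\zeta/Z_1,\,1,\,Z_2/\zeta\}\quad\text{on }\Sigma .
\]
By Lemma~\ref{lem:mono}, $\mu_s\le(\epsilon/\alpha)(2+\log(Z_2/Z_1))$. Insert this in \eqref{identity} and use \eqref{kernel}.
\end{proof}

For the data \eqref{trunc} we may take $Z_1=\frac12z_1$ and $Z_2=2z_2$, which do not depend on $\epsilon$. With $\phi=\phi^0$ and $\psi=\psi^0$, Propositions~\ref{prop:data} and \ref{prop:super} prove Theorem~\ref{thm:packet} for $\kappa=-1$.

\section{Subsonic Initial Data}
\label{sec:sub}

\subsection{Proof of Theorem~\ref{thm:packet} for $\kappa=1$.}
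Take the data \eqref{trunc}. Let $\cM_1>0$ be an upper bound for $\cM$ that is independent of $\epsilon$, and let $\delta:=\epsilon^{2n+3}$. Since $\int\mu_s\,ds\le\cM_1$, Jensen's inequality applied to \eqref{identity} gives
\[
\exp\Big(\frac{\pi D_s}{\alpha\epsilon\cM_1}\Big)\le1+\frac1{\cM_1}\int_\R\coth^{1/2}(\pi|s-s'|)\,\mu_{s'}\,ds' .
\]
The average of the right-hand side over $0\le s\le\delta$ is at most $C\delta^{-1/2}$, for every $(x,t)$. By Fubini's theorem there is one value $s\in[0,\delta]$ for which
\[
\iint_{\R^2}\exp\Big(\frac{\pi D_s(x,t)}{\alpha\epsilon\cM_1}\Big)\frac{dx\,dt}{(1+x^2+t^2)^2}\le C\delta^{-1/2}.
\]
Restrict this integral to $B$ and apply Jensen's inequality again. Since $D_s\ge0$,
\[
\iint_B|D_s|\,dx\,dt\le\frac{\alpha\epsilon\cM_1}\pi\log\left(C\delta^{-1/2}(2+|x_0|+|t_0|)^4\right).
\]
Take $\phi=\phi^s$ and $\psi=\psi^0$. Estimate (i) follows from \eqref{shift}, and the initial estimates follow from Proposition~\ref{prop:data}. \qed

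\medskip
By Markov's inequality, the proportion of $s\in[0,\delta]$ for which this argument fails can be made smaller than any prescribed power of $\epsilon$, at the cost of enlarging $C$.

\subsection{The common $g$-function.}
In \cite{DMM} the correspondence is explained by the two Riemann-Hilbert problems having the same exponential behavior. For typical $s$ this can be proved without constructing a $g$-function. Let $\|\cdot\|$ be the Frobenius norm, and put
\[
\mathbf N_s:=k^{\sigma_3/2}\check\M_{1/2+is}\,k^{-\sigma_3/2},\qquad \mathbf W_s:=\M_{is}\mathbf N_s^{-1}.
\]

\begin{proposition}
Let $\kappa=1$ and $\lambda\notin\Sigma$. For all admissible data and all $(x,t)$,
\[
\int_\R\left(\|\mathbf W_s(\lambda)\|^2-2\right)ds\le C\frac{\alpha\cM}\epsilon ,
\]
where $C$ depends only on $\zeta(\lambda)$.
\end{proposition}

\begin{proof}
Off $\Sigma$, $\M_{is}$ and $\mathbf N_s$ satisfy the same jump and residue conditions. So $\mathbf W_s$ is bounded and analytic for $\Re\{k\}>0$. On $\Sigma$, $\M_{is}$ is unitary, and \eqref{red} gives $\|\mathbf W_s\|^2=2+4|\zeta||M_{12}|^2$, with $\M=\M_{1/2+is}$.

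The subharmonic function $\|\mathbf W_s\|^2$ is dominated by its Poisson integral in the half-plane $\Re\{k\}>0$. On the boundary $k=iy$ we have $|\zeta|=y^2$ and $|d\lambda|=|y|\,dy/\alpha$, and $|y|$ times the Poisson kernel is bounded. Hence
\[
\|\mathbf W_s(\lambda)\|^2-2\le C\alpha\int_\Sigma|M_{12}|^2\,d\lambda=\frac{C\alpha\mu_s}{2\epsilon}.
\]
Now integrate in $s$.
\end{proof}

Since $\det\mathbf W_s=1$, the integrand is nonnegative and $\|\mathbf W_s^{-1}\|=\|\mathbf W_s\|$. When $\cM$ is bounded, at each $(x,t,\lambda)$ the two solutions therefore differ by a factor that is polynomially bounded in $\epsilon^{-1}$, outside a set of $s$ of measure $\epsilon^n$.

\subsection{Proof of Theorem~\ref{thm:fail}.}
Set $x=t=0$, $\Gamma_{jl}:=i/(\lambda_j-\lambda_l^*)$, and $\mathbf C:=\mathrm{diag}(1/a'(\lambda_j))$. The operators $H$ and $\tilde H$ have rank $N$, and
\[
\tau_\nu=\det\left(\mathbb I+\mathrm{diag}(\zeta_j^{-\nu})\,\mathbf C\,\Gamma\,\mathbf C^*\,\mathrm{diag}((\zeta_l^*)^\nu)\,\Gamma^{\mathsf T}\right).
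\]
The residues of $a(\lambda)/((\lambda-\lambda_j)(\lambda-\lambda_l))$ sum to zero, which says that $\mathbf C\Gamma\mathbf C^*\Gamma^{\mathsf T}=\mathbb I$. Therefore
\[
\tau_\nu=\frac{\det\left[\Gamma_{jl}\left(1+\zeta_j^{-\nu}(\zeta_l^*)^\nu\right)\right]}{\det\Gamma}.
\]
In particular $\tau_0=2^N$.

Since $\Gamma_{jl}=2i\alpha/(k_j^2-k_l^{*2})$, the entries in the numerator for $\nu=\frac12$ are $2i\alpha/(k_j(k_j-k_l^*))$. Both determinants are of Cauchy type, and Cauchy's formula gives
\[
|\tau_{1/2}|=\frac{\prod_{j,l}|k_j+k_l^*|}{\prod_j|k_j|\prod_{j<l}|k_j+k_l|^2}=2^N\prod_{j,l}\left|\frac{k_j+k_l^*}{k_j+k_l}\right| .
\]
As $D_0=\epsilon^2(\log\tau_0-\log|\tau_{1/2}|)$, this proves \eqref{exact}.

Under the additional hypotheses the $k_j$ lie in a fixed compact subset of the open first quadrant. Each term of the sum in \eqref{exact} then exceeds a fixed positive constant. By \eqref{T} and \eqref{red},
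\[
\int_{-\infty}^0|y|\,\rho Q\,dy=-\epsilon^2\log|\tau_{1/2}|=D_0(0,0)-\epsilon^2N\log2\ge c .
\]
The bound on $\cM$ follows from \eqref{mass}. Finally, for any $\psi$ we have $D[\phi^0,\psi](0,0)=\int_{-\infty}^0|y|(|\psi|^2+\rho Q)\,dy\ge c$. \qed

\medskip
This state is extremely fragile. For the same ensemble, \eqref{identity} shows that the average of $D_s(0,0)$ over $0\le s\le\epsilon^n$ is $O(\epsilon\log\epsilon^{-1})$.

\end{document}
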